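# Moishezon twistor spaces with a single fundamental divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** All previously known Moishezon twistor spaces carry at least a pencil of fundamental divisors, and such spaces have been classified. We show that for every $n\ge5$ there are Moishezon twistor spaces on $n\mathbb{CP}^2$ with exactly one fundamental divisor. This answers a question of Honda. We also classify the Moishezon twistor spaces with one fundamental divisor and nonconstant anticanonical map.

## 1. Results

Let $Z$ be a twistor space on $n\mathbb{CP}^2$, let $\sigma$ be its fixed-point-free real structure, and put $F=-\frac12K_Z$. "Real" means $\sigma$-invariant. Members of $|F|$ are called fundamental divisors.

### Previous work

If $Z$ is Moishezon and $n\le4$, then $h^0(F)\ge2$. For $n=4$, Honda [H1] proved that the anticanonical map is birational, is two-to-one onto a scroll, or has a surface as its image.

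The best general result is the classification under the hypothesis $h^0(F)\ge2$. For $n\ge4$ it reads as follows.

- If $h^0(F)\ge3$, then $Z$ is a LeBrun or a Campana–Kreussler space [K1, K2].
- If $h^0(F)=2$, then $Z$ is a generalized LeBrun space or is of double solid type [H2].

Honda asks whether Moishezon twistor spaces with $h^0(F)<2$ exist, and notes that the classification would be complete if they do not [H2, §1.1, Table 1]. The twistor spaces with $h^0(F)=1$ constructed in [H3] have algebraic dimension one.

### The new family

Give $Q=\mathbb P^1\times\mathbb P^1$ the real structure $\sigma(u,v)=(1/\bar u,-1/\bar v)$. Let $\Gamma_0$ be a real curve $u=\varphi(v)$ with $\deg\varphi=2$, and let $f_0,f_\infty$ be the fibres over $u=0,\infty$. Start with the boundary
$$B_0=\Gamma_0+\tfrac12(f_0+f_\infty).$$
Successively blow up $n$ conjugate pairs of points, none over $|u|=1$. Require each centre to have multiplicity $\mu\ge1$ on the current boundary, and give its exceptional curve coefficient $\mu-1$. This produces a surface $S$ and an effective $\mathbb Q$-divisor $B$ with $2B\in|-2K_S|$.

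**Definition.** The pair $(S,B)$ is *admissible* if $|-K_S|=\emptyset$ and $B$ is connected.

By Lemma 3 below, an admissible boundary has the form
$$B=W+\tfrac12(R_1+R_2+R_3+R_4).$$
Here $W$ is a chain of rational curves containing the strict transform $\Gamma$ of $\Gamma_0$. The *tails* $R_j$ are disjoint chains attached to the ends of $W$. Let $\ell_j$ be the number of components of $R_j$. On the real span of the components of $W$, define
$$q(x)=x^2+\frac12\sum_{j=1}^4\ell_j\,(x\cdot R_j)^2 .$$

**Theorem 1 (classification).** For a twistor space $Z$ on $n\mathbb{CP}^2$, the following are equivalent.

(a) $Z$ is Moishezon, $h^0(F)=1$, and $h^0(-K_Z)\ge2$.

(b) $|F|$ has a real member $S$ belonging to an admissible pair $(S,B)$, the fibres of $S$ over $|u|=1$ are twistor lines, and $q$ takes a positive value.

In this case $h^0(-K_Z)=2$, so the anticanonical image is $\mathbb P^1$. The general anticanonical divisor is a rational surface with double curve $W$.

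**Theorem 2 (existence).** Spaces as in Theorem 1 exist on $n\mathbb{CP}^2$ for every $n\ge5$. Moreover, if $(S,B)$ is admissible and $q$ takes a positive value, then the weighted dual graph of $B$ is realized by such a space.

The hypothesis $h^0(F)\ge2$ of the known classification is thus weakened to "$|F|\ne\emptyset$ and the anticanonical map is nonconstant". Under this weaker hypothesis a fourth type of anticanonical map appears, precisely for $n\ge5$. We do not treat spaces with $h^0(F)=0$ or $h^0(-K_Z)=1$.

## 2. Preliminaries

We use the following known facts.

**(F1)** $H^1(\mathcal O_Z)=0$ and $\operatorname{Pic}Z$ is torsion-free. The space $Z$ is Moishezon if and only if $F$ is big, and then $H^2(\mathcal O_Z)=0$. See [P1] and [H2, §1].

**(F2)** Let $Z$ be Moishezon and $S\in|F|$ real and irreducible. Then $S$ is smooth and rational, $F|_S=-K_S$, and $K_S^2=8-2n$. The map $\operatorname{Pic}Z\to\operatorname{Pic}S$ is injective. There is a ruling $u:S\to\mathbb P^1$ with a circle of real fibres, and these are exactly the twistor lines in $S$. See [PP] and [K1, Lemmas 3.1 and 3.3]. We write $L$ for the fibre class, and call curves in fibres *vertical*.

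**(F3)** A reducible real fundamental divisor in a Moishezon $Z$ is $D+\sigma D$. The components are smooth and meet transversally along a twistor line $L$. The system $|L|$ defines a birational morphism $D\to\mathbb P^2$ [P2, §1].

**(F4)** Let $D$ be a smooth toric surface with an invariant $(+1)$-curve $L$ and $b_2(D)=n+1$. Then $(D,L)$ occurs as in (F3) in the twistor space of a Joyce metric on $n\mathbb{CP}^2$, and $\sigma$ exchanges the two torus-fixed points of $L$ [FP, Lemma 5.3]. This twistor space is Moishezon and also contains a smooth real fundamental divisor [Fu].

**(F5)** On a smooth projective surface, $H^i(K+\lceil M\rceil)=0$ for $i>0$ and every nef and big $\mathbb Q$-divisor $M$ [Sa].

Suppose $|F|=\{S\}$, and let $s$ be a real equation of $S$. Then $H^0(S,F)=0$ by (F1). If $F$ is big, it is big on each component of $S$, by reality and the inequality
$$h^0(kF)-h^0((k-1)F)\le h^0(S,kF).$$

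Suppose also that $\tau\in H^0(2F)$ vanishes on no component of $S$. Then the general member of the pencil $\langle s^2,\tau\rangle$ is reduced and irreducible. Otherwise Stein factorization gives $2F\sim kA$ with $h^0(A)\ge2$ and $k\in\{2,4\}$, and so $h^0(F)\ge2$.

**Lemma 3.** Let $(S,B)$ be constructed as in §1, with $|-K_S|=\emptyset$. Then $B=W+\frac12R$ has simple normal crossing support, $W$ is a chain, and $R$ is a disjoint union of chains. Exactly four chains of $R$ meet $W$. Each meets it once, in one of its own end components. Two are attached to each end of $W$, or all four to $\Gamma$ if $W=\Gamma$.

*Proof.* Some centre lies off the strict transform of $\Gamma_0$, since otherwise $-K_S\sim\Gamma+L$. By reality, there is such a centre over $u=0$.

Suppose $f_0$ is transversal to $\Gamma_0$. Blowing up a point of $\Gamma\cap R$ lengthens a chain of $R$, and blowing up another point of $\Gamma$ adds nothing to the boundary. The only allowed centres off $\Gamma$ are nodes of $R$, and blowing up a node cuts a chain. At least one cut occurs over each of $0$ and $\infty$. This gives the assertion, with $W=\Gamma$.

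Suppose $f_0$ is tangent to $\Gamma_0$. The first two centres over $u=0$ must lie on $\Gamma_0$. They produce curves $e_1,e_2$ with coefficients $\frac12,1$, and $f_0,e_1,\Gamma$ meet $e_2$ at distinct points. The boundary now has the stated shape. Each later blow-up lengthens $W$, lengthens or cuts a chain of $R$, or adds nothing. ∎

The next lemma uses the idea, found in [LS], that the Kähler class governs the first-order neighbourhood of a fundamental divisor.

**Lemma 4.** Let $S\in|F|$ be smooth and real, with a ruling as in (F2). There is a homomorphism $\kappa:\operatorname{Pic}S\to\mathbb C$ such that:

1. $\kappa$ vanishes on line bundles that extend to the first-order neighbourhood $2S$;
2. $\kappa(C)>0$ for every vertical curve $C$.

*Proof.* The obstruction to extending a line bundle $\xi$ is $\eta\cup c_1(\xi)\in H^2(K_S)=\mathbb C$. Here $\eta\in H^1(T_S\otimes K_S)=H^1(\Omega_S^1)$ is the class of
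$$0\to T_S\to T_Z|_S\to K_S^{-1}\to0 .$$

Let $U$ be either component of the complement of the real fibres. The twistor lines through $U$ are transversal to $S$, and each meets $U$ once. So $U$ is identified with an open subset of the four-manifold. By [Pt], the equation of $S$ determines a Kähler metric $g$ on $U$ in the given conformal class.

Near $U$, the twistor space is the total space of $\Lambda^2T^{1,0}U$. A bivector $\zeta$ represents the complex structure whose $(0,1)$-vectors are $\bar X+\iota_{g(\bar X,\cdot)}\zeta$. Hence the smooth splitting of the sequence given by the twistor lines has $\bar\partial$-derivative
$$(\bar X,\zeta)\longmapsto\pm\,\iota_{g(\bar X,\cdot)}\zeta .$$
Thus $\eta|_U$ is represented by the Kähler form times a nowhere-zero holomorphic function. The function accounts for the choice of identification of the normal bundle with $K_U^{-1}$, and it is constant on each compact fibre.

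It follows that $\eta\cdot L\ne0$. Put $\kappa(\xi)=(\eta\cdot\xi)/(\eta\cdot L)$. For a vertical curve $C\subset U$, the number $\kappa(C)$ is the area of $C$ divided by the area of its fibre. Real fibres have $\kappa=1$. ∎

In particular:

$(*)$ If $T$ is an effective divisor on $Z$ not containing $S$, then every connected component $Y$ of $T|_S$, taken with its multiplicities, satisfies $\kappa(Y)=0$.

## 3. The anticanonical pencil

**Proposition 5.** Suppose $Z$ has a real fundamental divisor $S$ belonging to an admissible pair, whose real fibres are twistor lines. Then $h^0(F)=1$, and there is $\tau\in H^0(2F)$ with $\operatorname{div}(\tau|_S)=2B$. The space $Z$ is Moishezon if and only if $q$ takes a positive value. In that case the general member of $\langle s^2,\tau\rangle$ is rational and has double curve $W$.

*Proof.* First, $h^0(F)=1+h^0(-K_S)=1$.

**Step 1: lifting $2B$.** Let $I$ be the ideal sheaf of $W$ in $Z$. Locally $I=(s,w)$, where $w$ defines $W$ in $S$. Since $W+R$ is reduced and connected, Serre duality gives
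$$H^1(S,-K_S-W)=H^1(S,K_S+W+R)=0 .$$
There are exact sequences
$$0\to\mathcal O_Z\to I(F)\to\mathcal O_S(-K_S-W)\to0,$$
$$0\to I(F)\to I^2(2F)\to\mathcal O_S(-2K_S-2W)\to0 .$$
The first gives $H^1(I(F))=0$. By the second, the equation of $2W+R$ lifts to some $\tau\in H^0(I^2(2F))$.

**Step 2: $d\tau\ne0$ at the nodes of $R$.** Suppose $d\tau$ vanishes at a node. In local coordinates,
$$\tau\equiv x_1x_2+s(ax_1+bx_2)\equiv(x_1+bs)(x_2+as)\pmod{s^2}.$$
Let $Y$ be the part of the tail that this node separates from $W$. Define a Cartier divisor on $2S$ by the appropriate factor near the node, by $\tau$ near the rest of $Y$, and by $1$ elsewhere. It restricts to $Y$, so $\kappa(Y)=0$. Since $Y$ is vertical, this contradicts Lemma 4.

**Step 3: a smooth model of the general member.** Blow up $I$, with exceptional Cartier divisor $E$. Near the strict transform of $S$, the blow-up is smooth, with coordinates $(x_1,x_2,y)$ and $s=wy$. Its canonical class there is $-2F+E$.

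The sections $s,\tau$ induce sections $y$ of $F-E$ and $\hat\tau$ of $2F-2E$. If $\tau=hw^2+gsw+cs^2$ locally, then $\hat\tau=h+gy+cy^2$, and $h|_S$ defines $R$.

For general small $\lambda$, the surface
$$T=\{y^2+\lambda\hat\tau=0\}$$
lies in this smooth neighbourhood. The base locus of the pencil is $R$, and $d\hat\tau\ne0$ along $R$ by Step 2. So $T$ is smooth by Bertini's theorem.

Put $\widetilde W=E|_T$. Over $W$ it is given by
$$(1+\lambda c)y^2+\lambda gy+\lambda h=0,$$
with discriminant $\lambda(-4h+O(\lambda))$. Hence $\widetilde W\to W$ is a connected double cover, simply branched at four points near $W\cap R$. In particular, $T$ is the normalization of the irreducible surface $s^2+\lambda\tau=0$, which has double curve $W$. We have
$$F|_T=\widetilde W+R,\qquad K_T=-\widetilde W .$$

**Step 4: intersection numbers.** Each tail meets $\widetilde W$ once, transversally. By adjunction, its self-intersection numbers on $T$, starting next to $\widetilde W$, are $-1,-2,\dots,-2$.

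Let $\widetilde W_i$ be the preimage of a component $W_i$ of $W$. For $i\ne j$ we have $\widetilde W_i\cdot\widetilde W_j=2W_i\cdot W_j$. Also
$$\widetilde W\cdot\widetilde W_i=2F\cdot W_i-R\cdot W_i=2W\cdot W_i .$$
Hence $\widetilde W_i^2=2W_i^2$. Now contract the four tails completely. The preimage of $x=\sum x_iW_i$ then has square
$$2x^2+\sum_j\ell_j(x\cdot R_j)^2=2q(x).$$

The end components of $W$ have irreducible preimages. Each inner component $W_i$ splits into two curves, both of square $W_i^2$ by the same calculation. So the intersection matrix of the components of $\widetilde W$, after contraction, is invariant under the covering involution. By Perron–Frobenius, its largest eigenvalue has an invariant eigenvector.

An effective divisor on a smooth compact surface is big exactly when its components span a class of positive square. Therefore $F|_T$ is big if and only if $q$ takes a positive value.

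**Step 5: conclusion.** If $F$ is big, then it is big on the general $T$.

Conversely, suppose $F|_T$ is big for general small $\lambda$. Resolve the pencil to a morphism $\pi:X\to\mathbb P^1$. Choose such a fibre $X_\lambda$ at which base change holds for all $\pi_*\mathcal O(kF)$, and choose $k$ so that $|kF|_{X_\lambda}|$ defines a generically finite map. Twisting the direct image by $\mathcal O(m)$, $m\gg0$, shows that $kF+mX_\lambda$ is big. Since $2F-X_\lambda$ is effective, $F$ is big.

In this case $T$ is projective and $-K_T=\widetilde W$, so $T$ is birationally ruled and $\widetilde W$ dominates the base. Thus $H^1(\mathcal O_T)\to H^1(\mathcal O_{\widetilde W})$ is injective. Its kernel is $H^1(-\widetilde W)=H^1(\mathcal O_T)^*$. Hence $H^1(\mathcal O_T)=0$ and $T$ is rational. ∎

This proves (b)⇒(a) in Theorem 1. In §§4–5 we assume (a).

## 4. The fundamental divisor is irreducible

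Suppose $S=D+\sigma D$, with $L=D\cap\sigma D$ as in (F3). Choose a real $\tau\in H^0(2F)\setminus\mathbb Cs^2$. It vanishes on neither component, since otherwise it would be divisible by $s$. After adding a general real multiple of $s^2$, the surface $T=\operatorname{div}\tau$ is irreducible and $F|_T$ is big.

**Step 1: $T$ contains $L$.** Put $C=S\cap T$. We have $H^1(\mathcal O_S)=0$ and $H^2(S,-2F)=H^0(S,F)^*=0$. Hence $H^1(\mathcal O_C)=0$. So the bipartite graph of the components of $C$ and their intersection points is a forest.

On a real resolution of $T$, the preimage of some connected component of $C$ supports a divisor of positive square. By the Hodge index theorem, this component meets its conjugate, so it is real. The involution $\sigma$ fixes a vertex of the corresponding tree. There are no real points, so this vertex is a real irreducible curve. Such a curve lies in $D\cap\sigma D$, and therefore equals $L$.

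**Step 2: the shape of $T|_D$.** The divisor $A=F|_D=-K_D-L$ is big. Let $A=P+N$ be its Zariski decomposition, and let $V$ be the image of
$$H^0(D,A)\to H^0(L,F)=\mathbb C^3 .$$
A nonzero element of $V\cap\sigma V$ would give a nonzero section of $F$ on $S$. Hence
$$\dim V\le1. \tag{1}$$
By (F5), $H^1(A-\lfloor2N\rfloor-L)=H^1(K_D+\lceil2P\rceil)=0$. Thus $\dim V\ge3-\lfloor2N\rfloor\cdot L$, and so $\lfloor2N\rfloor\cdot L\ge2$.

Write $T|_D=jL+G$ with $j\ge1$ and $L\not\subset G$. Then $G\cdot L=4-j\le3$. The divisor $jL+G-2N$ is effective and has degree zero on each component of $N$. So it contains every component of $N$ that meets $L$. If such a component has multiplicity $c$ in $G$, its multiplicity in $\lfloor2N\rfloor$ is at most $c-1$.

These inequalities force $j=1$ and force the image of $G$ in $\mathbb P^2$ to be a triple line $3l$. Thus
$$G=3l^*-2\sum E_i ,$$
where $l^*$ and the exceptional divisors $E_i$ are total transforms. Since $G$ is effective, every centre of $D\to\mathbb P^2$ has multiplicity at least two on the current image of $G$.

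**Step 3: a restriction on multiple components.** Let $C'$ be a multiple component of $G$. Then $d\tau|_{C'}$ is a section of $(2F-D)|_{C'}=-K_D|_{C'}$, which has degree $C'^2+2$. Consequently:

$(\dagger)$ If $T$ is smooth at some point of $C'$, then $C'^2\ge-2$. If equality holds, $T$ is smooth all along $C'$.

Let $p=l\cap L$. Near $L$, write $\tau=\alpha d+\beta\bar d$, where $d,\bar d$ are equations of $D,\sigma D$. The divisor of $\beta|_L$ is $3p$. By reality, that of $\alpha|_L$ is $3\sigma p$. Hence $\alpha(p)\ne0$, and $T$ is smooth at $p$. By $(\dagger)$, at most three centres lie on $l$ and its strict transforms.

**Step 4: contradiction.** Let $o\in l$ be the point carrying at least two of these centres, or a general point of $l$ if there is none. Over any other point there is at most one centre, because the first exceptional curve has multiplicity one in $G$. For a general line $m$ through $o$, put
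$$G'=l^*+m^*-\sum E_i\sim A .$$
We show that $G'$ is effective. As $m$ varies, this contradicts (1).

Only curves over $o$ need checking. First blow up the centres on $l$ over $o$. This gives curves $e_1,e_2$ and possibly $e_3$, of multiplicities $1,2,3$ in $G$. At this stage the exceptional part of $G-2G'=l^*-2m^*$ over $o$ is $-e_1+e_3$. So $G'$ is effective if $e_3$ is absent. If $e_3$ is present, it suffices by integrality to show that its total transform is reduced.

In that case $l^2=-2$ on $D$, so $T$ is smooth at $l\cap e_3$. By $(\dagger)$, at most one centre lies on $e_3$.

- If this centre is not $e_2\cap e_3$, it creates a curve of multiplicity one in $G$, which carries no further centre.
- If it is $e_2\cap e_3$, it creates a curve $e_4$ of multiplicity three. Then $T$ is smooth along $e_3$, and the same argument applies to $e_4$.

By induction, the total transform of $e_3$ is reduced. This contradiction proves that $S$ is irreducible.

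## 5. The fundamental divisor is admissible

Now $S$ is as in (F2). Write $K=K_S$. Then $-K$ is big and $|-K|=\emptyset$. The Zariski decomposition $-K=P+N$ is real.

### A real curve in the negative part

For every nonzero effective divisor $Y$ supported on $N$, we have $P\cdot(K+Y)=-P^2<0$. Hence $h^1(\mathcal O_Y)=h^0(K+Y)=0$. So $N$ is supported on a normal crossing forest of smooth rational curves.

We use Euler characteristics modulo two, an idea developed in general in [ELW]. Since $S$ has no real points, any two real divisors have even intersection number. Also, $C\cdot\sigma C$ is even for every curve $C$. Therefore
$$\varepsilon(A)=\tfrac12A\cdot(A-K)\bmod2$$
is additive on real divisors. It vanishes on $K$ and on each $C+\sigma C$, and it equals $1$ on a real smooth rational curve.

Let $a_C$ be the coefficient of $C$ in $N$. Since $-kK-\lfloor(k+1)N\rfloor=K+\lceil(k+1)P\rceil$, Riemann–Roch and (F5) give, for $k\ge0$,
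$$h^0\big(-kK-\lfloor(k+1)N\rfloor\big)\equiv1+\sum_{C\ \mathrm{real}}\lfloor(k+1)a_C\rfloor\pmod2. \tag{2}$$

A real component $C$ of $N$ is not vertical, so $C\cdot L\ge2$. On the other hand, $N\cdot L=2-P\cdot L<2$. Thus $a_C<1$, and (2) with $k=0$ gives
$$\lfloor N\rfloor=0 .$$

**Claim.** Every real component $C$ of $N$ has $a_C\ge\frac12$.

*Proof.* Successively contract conjugate pairs of $(-1)$-curves in $N$. The curves in each pair are disjoint by negative definiteness. The curve $C$ survives because its square stays even. The connected component of $N$ containing $C$ becomes the exceptional set of the minimal resolution of a log terminal singularity. Its graph is a chain or has a single fork, of valency three [KM, Theorem 4.7].

The involution fixes no edge. So the graph is a chain, symmetric about $C$. Not all its curves are $(-2)$-curves, since the coefficients of $N$ are positive. Hence either $C^2\le-4$, or $C$ lies between two conjugate curves of square at most $-3$. Let $Y$ be $C$ in the first case, and the subchain joining these two curves in the second. Then $K+\frac12Y$ has nonnegative degree on every component of $N$. Negative definiteness gives $N\ge\frac12Y$. ∎

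Return to $S$. Formula (2) with $k=1$ shows that $N$ has a real component $\Gamma$. By the claim and $N\cdot L<2$, it is the only one, and $\Gamma\cdot L=2$.

### The divisor $-2(K+\Gamma)$ is effective

Take any $\tau\in H^0(2F)\setminus\mathbb Cs^2$, and put $G=\operatorname{div}(\tau|_S)$. Then $G\ge2N\ge\Gamma$. If $G\ge2\Gamma$, the assertion is clear.

Suppose $\Gamma$ has multiplicity one in $G$. Then $a_\Gamma=\frac12$. The effective divisor $G-2N\equiv2P$ does not contain $\Gamma$, and it has degree zero on every component of $N$. So it is disjoint from the connected component $N_0$ of $N$ containing $\Gamma$. Thus $Y=2N_0$ is a connected component of $G$. It is reduced because $\lfloor N\rfloor=0$. By $(*)$,
$$\kappa(Y)=0. \tag{3}$$

Put $A=-2K-\lfloor3N\rfloor$. Since $\lfloor3N\rfloor\le\lceil2N\rceil\le G$, we have $h^0(A)>0$. By (2), $h^0(A)$ is even, so it is at least two. Near $\Gamma$, both $G$ and $\lfloor3N\rfloor$ equal $Y$, so $A\cdot\Gamma=0$. Hence $A-\Gamma$ is effective, and so is $-2K-2\Gamma$.

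### Identification of the pair

Choose a real $V\in|-2(K+\Gamma)|$. It is vertical. Put $B=\Gamma+\frac12V$.

Every singular fibre contains a $(-1)$-curve meeting $\Gamma$ at most once. Indeed, a $(-1)$-curve meeting $\Gamma$ twice has multiplicity one in its fibre, and the fibre then contains another $(-1)$-curve, disjoint from $\Gamma$. Contract such curves in conjugate pairs. We reach a Hirzebruch surface $\mathbb F_e$ on which the image $\Gamma_0$ of $\Gamma$ is a smooth rational bisection.

By adjunction, $\Gamma_0\sim-K_{\mathbb F_e}-L$. Intersecting with the negative section gives $e\le1$. A real curve cannot have square $-1$, so $e=0$. The base of $u$ has real points and the surface has none, so this is the real quadric $Q$ of §1.

The image of $V$ is a sum of two fibres. Since $K+B\equiv0$ and $B\ge0$, the centres and the coefficients of $B$ obey the rules of §1.

Because $|-K|=\emptyset$, some centre lies off the strict transform of $\Gamma_0$. Its fibre is non-real and must belong to the image of $V$. After a real change of coordinate, that image is therefore $f_0+f_\infty$. This determines $V$, so $|-2(K+\Gamma)|=\{V\}$. By Lemma 3, $B=W+\frac12R$.

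We can now exclude the case in which $\Gamma$ has multiplicity one in $G$. We have $\frac12Y\le N\le B$. If $Y\not\subset W$, then $Y$ contains a component $C$ of $R$ meeting $W$. The effective divisor $B-N$ contains $W$ but not $C$, so $P\cdot C>0$. This is impossible, because $C$ lies in $N$.

Hence $\Gamma\le Y\le W$, and $2B-2Y$ is nonzero, effective and vertical. But $\kappa(2B)=\kappa(2F|_S)=0$, and $\kappa(Y)=0$ by (3). This contradicts Lemma 4.

Therefore $G=2\Gamma+V=2B$ for every choice of $\tau$, which gives $h^0(2F)=2$. A connected component of $B$ not containing $\Gamma$ would be vertical, contradicting $(*)$ and Lemma 4. So $(S,B)$ is admissible. Proposition 5 now completes the proof of Theorem 1. ∎

## 6. Existence

We smooth a reducible fundamental divisor in a Joyce twistor space. The method is Horikawa's costability argument [Ho].

**Proposition 6.** Let $\mathfrak c$ be a sequence of $n$ successive centres on $Q$. Assume the first is $(0,0)$ and all the others lie over one point of the first exceptional curve. Then the blow-up of $Q$ in $\mathfrak c$ and $\sigma\mathfrak c$ is a real fundamental divisor in a twistor space on $n\mathbb{CP}^2$, and its fibres over $|u|=1$ are twistor lines. The same holds after any sufficiently small real displacement of the centres.

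*Proof.* **Step 1: a degeneration.** Give $\mathbb P^3$ the real structure
$$[z_0:z_1:z_2:z_3]\mapsto[\bar z_1:-\bar z_0:\bar z_3:-\bar z_2].$$
For real $\delta\ne0$, the map $(u,v)\mapsto[1:uv:u/\delta:v/\delta]$ identifies $Q$, as a real surface, with
$$Q_\delta=\{z_0z_1=\delta^2z_2z_3\}.$$
As $\delta\to0$, the real fibres of $u$ converge to the double line $L$ of the pair of planes $Q_0$.

In the coordinates $(z_2,z_3)$, the sequence $\mathfrak c$ varies by homotheties. Sequences of centres over the given tangent direction form a projective variety. So there is a limit $\mathfrak c_0$ in the plane $z_1=0$, and it is fixed by homotheties.

Take the two-dimensional torus that is diagonal in a unitary basis containing the given direction. On every toric exceptional curve except the first, homotheties fix only the two torus-fixed points. By induction, $\mathfrak c_0$ is torus-invariant.

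Thus the limit surface is $S_0=D\cup_L\sigma D$, where $D$ is toric and $\sigma$ exchanges the torus-fixed points of $L$. All fixed-point-free real structures on $L$ that exchange these points are conjugate under the torus. By (F4), $S_0$ is therefore a real fundamental divisor in a Joyce twistor space $Z_0$.

**Step 2: $H^2(Z_0,T_{Z_0}(-F))=0$.** Choose a smooth real $S'\in|F|$. The bundle $\Omega^1_{Z_0}$ is negative on the general fibre of its ruling, so $H^0(\Omega^1_{Z_0}|_{S'})=0$.

Hodge decomposition on the Moishezon manifold $Z_0$ gives $H^1(\Omega^1_{Z_0})=\operatorname{Pic}Z_0\otimes\mathbb C$. By (F2), this injects into $H^1(\Omega^1_{S'})$, and hence into $H^1(\Omega^1_{Z_0}|_{S'})$. The restriction sequence gives $H^1(\Omega^1_{Z_0}(-F))=0$. Now apply Serre duality.

**Step 3: lifting deformations.** Let $\mathcal H$ parametrize a quadric near $Q_0$ together with two sequences of centres near $\mathfrak c_0$ and $\sigma\mathfrak c_0$. All centres lie in the smooth locus, so $\mathcal H$ is a smooth germ. It has a real structure.

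Let $\mathcal P$ be the germ at $S_0$ of the relative Douady space of the Kuranishi family of $Z_0$, with its real structure. By stability of $(-1)$-curves, the universal divisor over $\mathcal P$ blows down to a deformation of $Q_0$. The higher cohomology of $\mathcal O_{Q_0}$ and $\mathcal O_{Q_0}(1)$ vanishes. So $\mathcal O(1)$ extends uniquely and embeds this deformation as a family of quadrics in a $\mathbb P^3$-bundle. Passing to the bundle $\mathcal P'$ of projective frames gives a real holomorphic map
$$\psi:\mathcal P'\to\mathcal H .$$

This map is formally smooth. Indeed, take a deformation of $(Z_0,S_0)$ over an Artin ring, and an extension of the deformation of $S_0$ over a small extension of that ring. Since $Z_0$ is smooth, compatible extensions of the ambient space exist locally and are locally isomorphic. Their automorphisms are the vector fields vanishing on $S_0$. The obstruction to gluing lies in $H^2(T_{Z_0}(-S_0))$, which is zero by Step 2. Versality of the Kuranishi family supplies the lift to $\mathcal P'$.

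Hence $\psi$ is a submersion, and every real point of $\mathcal H$ near the base point lifts to a real point of $\mathcal P'$. A small real deformation of a twistor space is a twistor space over the same four-manifold, and its real curves near $L$ are twistor lines [DF]. Taking $\delta$ small and nonzero proves the proposition. ∎

### Proof of Theorem 2

**An example for each $n\ge5$.** Take $\Gamma_0=\{u=v^2\}$. Blow up $(0,0)$ successively $n-1$ times along $\Gamma_0$, producing curves $e_1,\dots,e_{n-1}$. Then blow up a general point of $e_2$, producing a curve $E$. Perform the conjugate blow-ups as well. The boundary is
$$B=\Gamma+\sum_{j=2}^{n-1}(e_j+\sigma e_j)+\tfrac12(f_0+e_1+f_\infty+\sigma e_1),$$
which is connected.

We have $\Gamma^2=6-2n$, so $-K_S\cdot\Gamma=8-2n<0$. Any anticanonical divisor would therefore contain $\Gamma$. But
$$-K_S-\Gamma\sim L-E-\sigma E$$
is not effective, since $E$ and $\sigma E$ lie in different fibres. So $(S,B)$ is admissible.

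Put
$$H=\Gamma+\sum_{j=3}^{n-1}(j-2)(e_j+\sigma e_j).$$
The self-intersection numbers are $e_2^2=-3$, $e_j^2=-2$ for $3\le j\le n-2$, and $e_{n-1}^2=-1$. They give $H^2=0$ and $H\cdot e_2=1$. Hence
$$q(2H+e_2)\ge(2H+e_2)^2=1>0 .$$
By Proposition 6, $S$ is a real fundamental divisor in a twistor space on $n\mathbb{CP}^2$. By Theorem 1, this space is Moishezon, with $h^0(F)=1$ and $h^0(-K_Z)=2$.

**All graphs occur.** Let $(S,B)$ be admissible, and suppose $q$ takes a positive value.

Suppose first that $f_0$ is transversal to $\Gamma_0$. Since $B$ is connected, exactly one node of $R$ is blown up over $u=0$. The other $n-1$ pairs of centres lie on $\Gamma$. So $\Gamma^2=6-2n$, and the two tails over $u=0$ satisfy $\ell_1+\ell_2\le n$. Thus
$$0<q(\Gamma)=6-2n+\ell_1+\ell_2\le6-n .$$
Riemann–Roch and $|-K_S|=\emptyset$ give $n\ge5$. Hence $n=5$, and $\{\ell_1,\ell_2\}$ is $\{4,1\}$ or $\{3,2\}$. To realize these two graphs, blow up four successive points of $\Gamma_0$ over $u=0$, and then $e_3\cap e_4$ or $e_2\cap e_3$. As in the example, $|-K_S|=\emptyset$, and Proposition 6 applies.

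Suppose now that $f_0$ is tangent to $\Gamma_0$. The centres over $u=0$ form a sequence as in Proposition 6. The centres not over $0,\infty$ lie on $\Gamma$. Slide one from each conjugate pair along $\Gamma$ until it is close to, but different from, the point of $\Gamma$ over $u=0$. This preserves the weighted graph of $B$. By semicontinuity, a general such choice also preserves $|-K_S|=\emptyset$. The resulting configuration is a small displacement of a single sequence of the type in Proposition 6. That proposition and Theorem 1 complete the proof. ∎
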